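\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\title{A short proof of the classification of flexible nets\\ in isotropic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pirahmad, Pottmann, and Skopenkov proved that the dual-convex quadrilateral nets that are flexible in isotropic $3$-space form two classes. Their proof rests on an earlier classification of nets with area-preserving Combescure deformations. We give a short self-contained proof of both results. Each face of the dual net carries one hyperbolic parameter, and the main step is a count: four faces meet at a vertex, but a binary quartic splits into two quadratics in at most three ways.
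\end{abstract}

\section{Introduction}

This paper concerns nets of planar quadrilaterals that can move while their faces stay rigid. In Euclidean space, the classical examples are the Voss nets and T-nets \cite{Sauer}. Izmestiev \cite{Izmestiev} found all flexible nets with $3\times3$ faces, and his list is long. Schief et al.\ \cite{SBH} related the flexibility of a larger net to that of its $3\times 3$ sub-nets; the nondegeneracy assumption needed for this was recently corrected by Izmestiev et al.\ \cite{INSS}. New flexible nets of arbitrary size are still being discovered \cite{NRKM}.

Isotropic geometry admits a complete answer. M\"uller and Pottmann \cite{MP} introduced a notion of isotropic isometry in which the Gaussian curvature is required to be preserved. Using it, Pirahmad, Pottmann, and Skopenkov \cite[Theorem~1]{PPS-flex} showed that flexible dual-convex nets of any size fall into two classes. They deduce this by metric duality from their classification of \emph{deformable} nets \cite{PPS-area}, whose edges can be rescaled without changing the areas of the faces. The difficulty lies in the latter result. It is proved first for $2\times2$ nets, by determining when a system of quadratic equations has a curve of real solutions, and is then extended by further lemmas on small sub-nets. We know of no other proof.

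We replace the analysis of that system by a count. The area-preserving rescalings of a single face are described by one hyperbolic parameter $s$. Apart from a symmetric case, the functions $e^{\pm s}$ of four faces around a vertex turn out to be binary forms of degree one or two. The four products $e^{s}\cdot e^{-s}$ are then factorizations of a single form. Two of them must coincide, and this forces all four parameters to be equal. The passage from one vertex to the whole net takes one paragraph. The only tools are the inverse function theorem, the identity theorem for analytic functions, and unique factorization of polynomials.

Several ingredients are borrowed. The reduction by duality follows \cite{MP,PPS-flex}. Edge scaling factors, opposite ratios, and affine symmetry are used in \cite{PPS-area}. That paper also describes the second class through Christoffel duals of equal area, and the hyperbolic deformation of this class should be credited to it. The dual quadrilateral in Lemma~\ref{l-face} is taken from \cite{BS}, and its area property from \cite{BPW}. Transporting a parameter along chains of faces, as in Lemma~\ref{l-regular}, is standard; cf.\ \cite{SBH,INSS}. Our contribution is the factorization argument of Lemmas~\ref{l-count}--\ref{l-vertex}. No result of the cited works is assumed below.

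\textbf{Organization of the paper.} Section~\ref{sec-prelim} fixes the terminology. Section~\ref{sec-finite} states and proves the two classifications, with the main argument in Subsection~\ref{ssec-aux-proof}. Section~\ref{sec-conclusion} records a consequence and an open problem.

\section{Preliminaries}\label{sec-prelim}

The notions in this section are those of \cite{PPS-flex}.

\subsection{Isotropic geometry}

We write a point of the isotropic space $I^3$ as $F=(\mathbf x,z)\in\mathbb R^2\times\mathbb R$ and call $\overline F=\mathbf x$ its \emph{top view}. Lines and planes parallel to the $z$-axis are \emph{isotropic}. An \emph{isotropic congruence} is a map
\[
(\mathbf x,z)\mapsto (M\mathbf x,\ z+g(\mathbf x)),
\]
where $M$ is an orientation-preserving Euclidean motion of $\mathbb R^2$ and $g$ is an affine function.

A non-isotropic plane $p$ is the graph of an affine function $h(\mathbf x)=\langle \mathbf a,\mathbf x\rangle-b$. Its \emph{metric dual} is the point $p^*=(\mathbf a,b)$. \emph{We identify $p^*$ with the function $h$.} Thus the top view of $p^*$ is the gradient of $h$. The \emph{isotropic angle} between non-isotropic planes is $\angle(p,q)=|\overline{p^*}-\overline{q^*}|$. The duals of the non-isotropic planes through a point $F=(\mathbf x,z)$ fill the non-isotropic plane $F^*=\{h: h(\mathbf x)=z\}$. Distinct points $F$ give distinct planes $F^*$.

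\subsection{Dual-convex $m\times n$ nets}

An \emph{$m\times n$ net} is an array of points $F_{ij}$, $0\le i\le m$, $0\le j\le n$, in which every \emph{face} $p_{ij}=F_{ij}F_{i+1,j}F_{i+1,j+1}F_{i,j+1}$ is a planar convex quadrilateral. The plane of a face is denoted by the same letter. Referring to the grid of indices, we call the edges $F_{ij}F_{i+1,j}$ \emph{horizontal} and the edges $F_{ij}F_{i,j+1}$ \emph{vertical}. Edges of one direction join up into \emph{parameter lines}. An edge is \emph{inner} if it belongs to two faces, and a vertex is \emph{inner} if it belongs to four.

\begin{definition}
A solid cone over a convex quadrilateral is \emph{admissible} if the isotropic line through its apex meets its interior. A net with $m,n\ge2$ is \emph{dual-convex} if, at each inner vertex, the planes of the four faces are the facet planes of an admissible cone, in the same cyclic order.
\end{definition}

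\begin{lemma}[cf.\ {\cite[Lemma~1]{PPS-flex}}]\label{l-dual}
The faces of a dual-convex $m\times n$ net are non-isotropic, and the points $p_{kl}^*$ form an $(m-1)\times(n-1)$ net in which adjacent faces are never coplanar.
\end{lemma}

\begin{proof}
Every face contains an inner vertex $F$. Take $F$ as the origin. The cone at $F$ has a ray of the $z$-axis in its interior, so it is given by $z\ge\max h_i$ or by $z\le\min h_i$, where $h_1,\dots,h_4$ are the linear functions of the four planes. Changing the sign of $z$ if necessary, assume the former. The facets project to four consecutive sectors, and inside the $i$th sector the maximum is attained by $h_i$ alone. Since $\max h_i$ is the support function of the convex hull of the gradients, these gradients are consecutive vertices of a convex quadrilateral. The points $h_i$ lie in the non-isotropic plane $F^*$, so they also form a convex quadrilateral. Adjacent vertices $F$ are distinct, hence so are their planes $F^*$.
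\end{proof}

The net $p^*_{kl}$ is the \emph{metric dual} of the net $F_{ij}$. Its faces correspond to the inner vertices $F_{ij}$, and its inner edges to the edges joining two such vertices.

\subsection{Discrete isotropic Gaussian curvature}

If $p_1,\dots,p_4$ are the consecutive faces around an inner vertex $F$, the \emph{curvature} at $F$ is the oriented area
\[
\Omega(F)=\operatorname{Area}\bigl(\overline{p_1^*}\;\overline{p_2^*}\;\overline{p_3^*}\;\overline{p_4^*}\bigr).
\]
It is defined whenever the faces are non-isotropic, and isotropic congruences preserve it.

\section{Finite flexibility}\label{sec-finite}

\subsection{Definition}

\begin{definition}
Consider a continuous family of nets $F_{ij}(t)$, $t\in[0,1]$, starting at a dual-convex net $F_{ij}$. It is an \emph{isotropic isometric deformation} if each face, with its labeled vertices, stays isotropically congruent to its initial position, and the curvature at each inner vertex stays constant. It is \emph{trivial} if for each $t$ a single isotropic congruence takes all $F_{ij}$ to $F_{ij}(t)$. The net is \emph{flexible} if it has a nontrivial isotropic isometric deformation.
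\end{definition}

\subsection{Statement of the classification}

Let $e$ be an edge at an inner vertex $F$. Number the faces $p_1,\dots,p_4$ around $F$ so that $e$ is common to $p_1$ and $p_4$. Let $p$ be the plane containing the lines $p_1\cap p_3$ and $p_2\cap p_4$. The \emph{opposite ratio of $F$ with respect to $e$} is
\[
\frac{\angle(p_1,p)\,\angle(p_4,p)}{\angle(p_3,p)\,\angle(p_2,p)}.
\]

\begin{theorem}[{\cite[Theorem~1]{PPS-flex}}]\label{th-main}
Let a dual-convex $m\times n$ net have faces $p_{kl}$, no two of which are parallel. The net is flexible in $I^3$ if and only if it satisfies at least one of the following conditions.
\begin{itemize}
\item[\textup{(i)}] For every $0\le k\le m-3$, some isotropic plane contains all the lines $p_{kl}\cap p_{k+2,l}$, $0\le l<n$; or, for every $0\le l\le n-3$, some isotropic plane contains all the lines $p_{kl}\cap p_{k,l+2}$, $0\le k<m$.
\item[\textup{(ii)}] Whenever an edge joins two inner vertices, their opposite ratios with respect to it are equal.
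\end{itemize}
\end{theorem}

\begin{remark}\label{r-parallel}
We also prove the version in \cite[Remark~1]{PPS-flex}, where parallel faces are allowed. In that version, each family of intersections in (i) must either consist of lines in one isotropic plane or consist of empty sets.
\end{remark}

\subsection{An auxiliary classification}

Let $P$ be any net in $\mathbb R^3$. A \emph{Combescure transform} of $P$ is an array of points with the same indices, in which the vector of each edge $e$ is multiplied by a real \emph{factor} $\lambda_e$. The factors determine the transform up to translation. Since the grid is simply connected, given numbers $\lambda_e$ occur as factors exactly when the rescaled sides of every face close up. We call $P$ \emph{deformable} if a continuous family of Combescure transforms starts at $P$, preserves the oriented area of every face, and does not consist of translates of $P$.

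Let the diagonals of a face $f=ABCD$ meet at $Q$. The \emph{opposite ratio of $f$ with respect to $AB$} is
\[
r(f,AB)=\frac{QA\cdot QB}{QC\cdot QD}.
\]
An inner edge $e$ with faces $f$ and $g$ is \emph{balanced} if $r(f,e)=r(g,e)$. It is \emph{symmetric} if an affine map takes $f$ to $g$ and fixes both endpoints of $e$. Opposite ratios are affine invariants, so every symmetric edge is balanced.

\begin{theorem}[cf.\ {\cite[Theorem~9]{PPS-area}}]\label{th-aux}
A net is deformable if and only if it satisfies at least one of the following conditions.
\begin{itemize}
\item[\textup{(i$^*$)}] All vertical inner edges are symmetric, or all horizontal inner edges are symmetric.
\item[\textup{(ii$^*$)}] All inner edges are balanced.
\end{itemize}
\end{theorem}

\subsection{Proof of the auxiliary classification}\label{ssec-aux-proof}

We begin with one face. Put $\kappa(f,e)=\pm\, r(f,e)^{-1/2}$, with the plus sign for vertical sides $e$ and the minus sign for horizontal ones.

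\begin{lemma}\label{l-face}
The rescaled sides of a face $f$ close up if and only if
\[
\lambda_e=\alpha+\beta\,\kappa(f,e)
\]
on all four sides, for some $\alpha,\beta\in\mathbb R$. The oriented area is then multiplied by $\alpha^2-\beta^2$. Moreover, the values of $\kappa$ on two adjacent sides determine the labeled face up to an affine map.
\end{lemma}

\begin{proof}
Let $f=ABCD$ with $AB$ vertical. Choose affine coordinates in its plane so that
\[
A=(a,0),\quad B=(0,b),\quad C=(-1/a,0),\quad D=(0,-1/b),\qquad a,b>0.
\]
The values of $\kappa$ on $AB,BC,CD,DA$ are $1/(ab)$, $-a/b$, $ab$, $-b/a$. Two consecutive values determine $a$ and $b$, which proves the last assertion. These four values are the factors of the quadrilateral
\[
\tilde A=(0,-1/a),\quad \tilde B=(-1/b,0),\quad \tilde C=(0,a),\quad \tilde D=(b,0).
\]
Closing up imposes two independent linear conditions on the four factors, so the solutions are spanned by $1$ and $\kappa$. The quadrilateral with vertices $\alpha A+\beta\tilde A,\dots,\alpha D+\beta\tilde D$ has diagonal vectors $(a+1/a)(\alpha,-\beta)$ and $(b+1/b)(-\beta,\alpha)$. Its oriented area is half their determinant.
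\end{proof}

The area is preserved for $\alpha=\cosh s$, $\beta=\sinh s$. We therefore assign an unknown $s_f$ to each face and require that
\begin{equation}\label{eq-system}
\cosh s_f+\kappa(f,e)\sinh s_f=\cosh s_g+\kappa(g,e)\sinh s_g
\end{equation}
for every inner edge $e$ with faces $f,g$. A \emph{regular solution} of this system consists of real analytic functions $s_f(t)$, defined near $t=0$, with $s_f(0)=0$ and $s_f'(0)>0$.

\begin{lemma}\label{l-regular}
A net is deformable if and only if system \eqref{eq-system} has a regular solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-face}, a regular solution gives area-preserving Combescure transforms with factors
\begin{equation}\label{eq-factor}
\lambda_e(t)=\cosh s_f(t)+\kappa(f,e)\sinh s_f(t).
\end{equation}
These factors are nonconstant because $\lambda_e'(0)\neq0$.

Conversely, along a deformation the pair $(\alpha,\beta)$ of each face moves continuously on the hyperbola $\alpha^2-\beta^2=1$, starting at $(1,0)$. This gives a nonconstant path of solutions of \eqref{eq-system} starting at zero. Hence there are nonzero solutions arbitrarily close to zero.

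The numbers $\kappa(f,e)$ and $\kappa(g,e)$ have the same sign. By the inverse function theorem, equation \eqref{eq-system} near zero reads
\begin{equation}\label{eq-transport}
s_g=\varphi(s_f),\qquad \varphi\text{ analytic},\quad\varphi(0)=0,\quad\varphi'(0)>0.
\end{equation}
Join every face $f$ to a fixed face $f_0$ by a chain of adjacent faces, and let $\varphi_f$ be the composition of the maps \eqref{eq-transport} along it. Every small solution has the form $s_f=\varphi_f(t)$ with $t=s_{f_0}$. So the analytic functions $\varphi_f(t)$ satisfy the whole system for a sequence of nonzero $t$ tending to $0$, and hence identically.
\end{proof}

Fix a regular solution for the next three lemmas, and define $\lambda_e$ by \eqref{eq-factor}. Equality of functions means equality for all $t$ near $0$. Put $X_f=\exp(s_f)$ and $Y_f=\exp(-s_f)$. We make three observations.
\begin{itemize}
\item[(A)] \emph{Adjacent faces $f,g$ have $s_f=s_g$ if and only if their common edge is balanced.} Indeed, if $s_f=s_g$, compare the coefficients of $\sinh$ in \eqref{eq-system}. The converse follows from the local injectivity of $\cosh s+\kappa\sinh s$.
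\item[(B)] \emph{The factors $\lambda,\mu$ of two adjacent sides of $f$ have the same linear span as $X_f,Y_f$.} Indeed, the values $\kappa,\kappa'$ on these sides have opposite signs, and
\[
\kappa\mu-\kappa'\lambda=(\kappa-\kappa')\cosh s_f,\qquad \lambda-\mu=(\kappa-\kappa')\sinh s_f .
\]
\item[(C)] \emph{These factors satisfy a relation $a\lambda^2+b\lambda\mu+c\mu^2=1$ with constant coefficients and $b\ne0$.} Indeed, $\cosh^2s_f-\sinh^2s_f=1$ gives such a relation with $b=2(1-\kappa\kappa')/(\kappa-\kappa')^2$.
\end{itemize}

Let $\xi(t),\eta(t)$ be positive analytic functions with nonconstant ratio. By a \emph{form of degree $d$} we mean a function $\Phi(\xi,\eta)$, where $\Phi$ is a real homogeneous polynomial of degree $d$. Since $\xi/\eta$ takes infinitely many values, two forms of the same degree are equal as functions only if they are equal as polynomials. We may thus speak of their factors.

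\begin{lemma}\label{l-count}
Suppose that $X_f$ and $Y_f$ are forms of degree $d$ for all faces $f$ in some set. If $d=1$, then the functions $s_f$ of these faces all coincide. If $d=2$, then at most three of them are distinct.
\end{lemma}

\begin{proof}
All products $X_fY_f$ equal $1$ as functions, so they are one and the same nonzero polynomial of degree $2d$. Over $\mathbb C$ it has $2d$ linear factors. These can be divided into two groups of size $d$ in one way if $d=1$, and in at most three ways if $d=2$. If $f$ and $g$ give the same division, then $X_g$ is a constant multiple of $X_f$ or $Y_f$. At $t=0$ we see that the constant is $1$, so $s_g=\pm s_f$. The sign is plus because $s_f'(0),s_g'(0)>0$.
\end{proof}

The next lemma is a variant of the rational root test.

\begin{lemma}\label{l-root}
Let $u,v$ be linearly independent forms of degree $d\in\{1,2\}$, and let $\Pi$ be a form of degree $2d$. Suppose that a nonzero analytic function $w$ satisfies
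\[
a_1w^2+b_1wu+c_1u^2=\Pi,\qquad a_2w^2+b_2wv+c_2v^2=\Pi,
\]
with constant coefficients and $b_1b_2\neq0$. Then $w$ is a form of degree $d$.
\end{lemma}

\begin{proof}
If $a_1=0$, then the first equation is linear in $w$. Otherwise, eliminating $w^2$ gives a linear equation in which $w$ has the nonzero coefficient $a_2b_1u-a_1b_2v$. In both cases $w=N/D$ for coprime forms with $\deg N=\deg D+d$. Suppose that $\deg D\ge1$. The polynomial identity
\[
a_1N^2+b_1NDu+c_1D^2u^2=D^2\Pi
\]
shows that $D$ divides $a_1N^2$, so $a_1=0$. Canceling $D$, we then see that $D$ divides $u$. Likewise $a_2=0$ and $D$ divides $v$. Subtracting the two given equations now yields
\[
(b_1u-b_2v)\,N=D\,(c_2v^2-c_1u^2).
\]
Thus $D^3$ divides $b_1u-b_2v$, a nonzero form of degree at most $2$. This is impossible, so $D$ is constant.
\end{proof}

Now consider an inner vertex with consecutive edges $e_1,\dots,e_4$ and factors $\lambda_1,\dots,\lambda_4$. Let $f_i$ be the face containing $e_i$ and $e_{i+1}$, with indices modulo $4$. Write $s_i,X_i,Y_i$ for its functions.

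\begin{lemma}\label{l-vertex}
\textup{(a)} For each $i$, the edge $e_i$ is symmetric if and only if $\lambda_{i-1}=\lambda_{i+1}$. In particular, $e_i$ is symmetric if and only if $e_{i+2}$ is.

\textup{(b)} If none of the four edges is symmetric, then all four are balanced.
\end{lemma}

\begin{proof}
(a) Take $i=2$. By Lemma~\ref{l-face}, the edge $e_2$ is symmetric exactly when
\begin{equation}\label{eq-sym}
\kappa(f_1,e_2)=\kappa(f_2,e_2)\quad\text{and}\quad\kappa(f_1,e_1)=\kappa(f_2,e_3).
\end{equation}
If \eqref{eq-sym} holds, then $s_1=s_2$ by (A), and so $\lambda_1=\lambda_3$. Conversely, if $\lambda_1=\lambda_3$, then $X_2,Y_2$ are linear forms in $X_1,Y_1$ by (B). Lemma~\ref{l-count} gives $s_1=s_2$, and comparing the coefficients of $\sinh s_1$ gives \eqref{eq-sym}.

(b) By (a), we have $\lambda_1\ne\lambda_3$ and $\lambda_2\neq\lambda_4$. We first claim:
\begin{quote}
$(*)$\quad if $\lambda_1,\lambda_2,\lambda_3$ are forms of degree $d\in\{1,2\}$, then so are all $X_i,Y_i$.
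\end{quote}
Indeed, $X_1$ and $Y_1$ are forms of degree $d$ by (B), so the constant $1=X_1Y_1$ is a form $\Pi$ of degree $2d$. The functions $\lambda_1,\lambda_3$ are linearly independent, since they are distinct and both equal $1$ at $t=0$. Apply Lemma~\ref{l-root} to the relations (C) for $f_4$ and $f_3$, with $u=\lambda_1$, $v=\lambda_3$, $w=\lambda_4$. It shows that $\lambda_4$ is a form of degree $d$, and $(*)$ follows from (B).

\emph{Case 1: two of the functions $s_i$ coincide.} After a cyclic shift of the indices, $s_1=s_2$ or $s_1=s_3$. Either way, $\lambda_1,\lambda_2,\lambda_3$ are linear forms in $X_1,Y_1$. By $(*)$ and Lemma~\ref{l-count}, all $s_i$ coincide. By (A), all four edges are balanced.

\emph{Case 2: the four functions $s_i$ are distinct.} Then the ratio $\tau=X_1/X_2=Y_2/Y_1$ is nonconstant, and by (A) the numbers $\kappa_1=\kappa(f_1,e_2)$ and $\kappa_2=\kappa(f_2,e_2)$ differ. Equation \eqref{eq-system} for $e_2$ reads
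\[
(1+\kappa_1)X_1+(1-\kappa_1)Y_1=(1+\kappa_2)X_2+(1-\kappa_2)Y_2 .
\]
Substituting $X_1=\tau X_2$ and $Y_2=\tau Y_1$, we get $U(\tau)X_2=V(\tau)Y_1$, where
\[
U(\tau)=\frac{(1+\kappa_1)\tau-(1+\kappa_2)}{\kappa_1-\kappa_2},\qquad
V(\tau)=\frac{(1-\kappa_2)\tau-(1-\kappa_1)}{\kappa_1-\kappa_2}.
\]
Since $U(1)=V(1)=1$, near $t=0$ we may define positive analytic functions $\xi,\eta$ by $\eta^2=Y_1/U(\tau)=X_2/V(\tau)$ and $\xi=\tau\eta$. Then
\[
X_1=\eta^2\tau V(\tau),\qquad Y_1=\eta^2U(\tau),\qquad X_2=\eta^2V(\tau),\qquad Y_2=\eta^2\tau U(\tau)
\]
are quadratic forms in $\xi,\eta$. Hence so are $\lambda_1,\lambda_2,\lambda_3$. By $(*)$ and Lemma~\ref{l-count}, at most three of the $s_i$ are distinct. So this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-aux}]
We use the criterion of Lemma~\ref{l-regular}.

\emph{Sufficiency.} Under (ii$^*$), take $s_f(t)=t$ for all $f$. Under (i$^*$), suppose that the vertical inner edges are symmetric; the other case is the same. Give all faces in a horizontal row the same function $s_f$. This solves the equations of the vertical edges. Along a row, $\kappa$ takes one value on all upper sides and one value on all lower sides. So the equations between two consecutive rows are identical, and we solve them row by row using \eqref{eq-transport}.

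\emph{Necessity.} Fix a regular solution, and suppose that some inner edge is unbalanced, say a horizontal one. Denote it by $e_1$ at an inner endpoint, if it has one. The edge $e_1$ is not symmetric, hence neither is $e_3$. By Lemma~\ref{l-vertex}, the vertical edges $e_2$ and $e_4$ are symmetric. Therefore
\[
r(f_2,e_3)=r(f_1,e_1)\neq r(f_4,e_1)=r(f_3,e_3),
\]
so $e_3$ is unbalanced too. Continuing in both directions along this horizontal parameter line, we find symmetric vertical edges at each of its inner vertices. By Lemma~\ref{l-vertex}(a), symmetry spreads from these edges along their entire vertical parameter lines. Thus (i$^*$) holds.
\end{proof}

\subsection{Proof of the classification}

It remains to translate Theorem~\ref{th-aux} by metric duality, as in \cite{PPS-flex}.

\begin{lemma}[cf.\ {\cite[Proposition~2]{PPS-flex}}]\label{l-duality}
A dual-convex net is flexible if and only if its metric dual is deformable.
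\end{lemma}

\begin{proof}
In an isotropic isometric deformation, the top view of each face undergoes an orientation-preserving motion. The motions of adjacent faces agree at two points, so all of them equal one motion $M_t$, continuous in $t$. Composing with $(\mathbf x,z)\mapsto(M_t^{-1}\mathbf x,z)$, we may assume that the top view is fixed. For nets with a fixed top view, corresponding faces are automatically congruent, because their planes differ by an affine function.

Let $h_p$ be the affine function of a face $p$ of the initial net, and let $h_p'$ be that of a second net with the same top view. For adjacent faces $p,q$, the nonzero function $h_p-h_q$ vanishes on the top view of the common edge. So does $h'_p-h'_q$, whence
\[
h_p'-h_q'=\lambda\,(h_p-h_q)\qquad\text{for some }\lambda\in\mathbb R.
\]
Thus the points $h_p'$ form a Combescure transform of the dual net. Conversely, for any such transform, the functions $h'_p$ of all faces at a vertex agree at its top view. They therefore define a net with the given top view. This correspondence is continuous in both directions.

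The curvatures are the oriented areas of the top views of the dual faces, and these faces are non-isotropic. So the curvatures are preserved exactly when the transform preserves oriented areas. Finally, the two nets are congruent exactly when $h_p'-h_p$ is independent of $p$, that is, when the transform is a translation.
\end{proof}

Dual-convexity is an open condition. Hence the deformations obtained from a regular solution stay dual-convex on a short interval of $t$.

\begin{proof}[Proof of Theorem~\ref{th-main} and Remark~\ref{r-parallel}]
By Lemma~\ref{l-duality} and Theorem~\ref{th-aux}, it suffices to show that (i) and (ii) are equivalent to (i$^*$) and (ii$^*$), respectively, for the dual net.

\emph{Condition} (ii). Let $Q$ be the intersection of the diagonals of a dual face $p_1^*p_2^*p_3^*p_4^*$. As an affine function, $Q$ is a convex combination of $p_1^*$ and $p_3^*$, so its graph contains $p_1\cap p_3$. It likewise contains $p_2\cap p_4$. These two lines are distinct, since their top views are perpendicular to those of the two diagonals. Hence $Q=p^*$ and $\angle(p_i,p)=|\overline{p_i^*}-\overline Q|$. Projection preserves ratios along each diagonal, so the opposite ratio of the vertex equals that of the dual face with respect to $p_1^*p_4^*$. Thus (ii) is equivalent to (ii$^*$).

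\emph{Condition} (i). Let $ABCD$ and $ABC'D'$ be adjacent dual faces. By Lemma~\ref{l-dual}, the vectors $B-A$, $D-A$, $D'-A$ are linearly independent. Write
\[
C-B=\alpha(B-A)+\beta(D-A),\qquad C'-B=\alpha'(B-A)+\beta'(D'-A),
\]
where $\beta,\beta'\neq0$. The edge $AB$ is symmetric exactly when $(\alpha,\beta)=(\alpha',\beta')$. Since
\[
C'-C=(\alpha'-\alpha)(B-A)+\beta'(D'-A)-\beta(D-A),
\]
this holds exactly when the nonzero vectors $C'-C$ and $D'-D$ are proportional.

Consequently, all vertical inner edges of the dual net are symmetric if and only if, for each $0\le k\le m-3$, the nonzero affine functions
\[
p^*_{k+2,l}-p^*_{kl},\qquad 0\le l<n,
\]
are proportional. The zero set of such a function is the top view of $p_{kl}\cap p_{k+2,l}$. Nonzero affine functions are proportional exactly when they all vanish on one line or are all constant. The first alternative says that the intersections are lines in one isotropic plane. The second says that they are all empty, which cannot happen without parallel faces. Horizontal edges are treated in the same way. Thus (i) is equivalent to (i$^*$).
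\end{proof}

\section{Conclusion and open problems}\label{sec-conclusion}

The two classes arise from the alternative in Lemma~\ref{l-vertex}: at each inner vertex of the dual net, either two opposite edges are symmetric or all four faces move with the same hyperbolic parameter.

A regular solution is defined for both signs of $t$, and its factors $\lambda_e(t)$ are strictly monotone near $0$. So a flexible dual-convex net always flexes in both directions, through pairwise non-congruent nets. For these nets, this answers the isotropic part of the question on one-sided and two-sided flexibility in \cite{PPS-flex}.

In Subsection~\ref{ssec-aux-proof}, convexity is used to make the numbers $\kappa$ real and to fix their signs. Lemma~\ref{l-root} and the count of factorizations do not depend on it. This suggests an approach to another question of \cite{PPS-flex}, which we do not settle here.

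\begin{problem}
Can the factorization argument be extended to classify flexible nets in $I^3$ that are not dual-convex?
\end{problem}

\end{document}
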